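# Absence of localization in Fibonacci-driven fermionic chains

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study a fermionic chain in an electric field that switches between $\pm F$ in Fibonacci order, at step frequency $\omega$. In the clean non-interacting case we determine the maximal spread of a wave packet, up to constants, for every field and every time. Dynamical localization occurs only at integer $F/\omega$. All other rational ratios give logarithmic spreading, and ballistic motion occurs only at countably many fields. With disorder, we prove that the drive destroys Anderson localization at every field, frequency and disorder strength, for all but countably many hopping strengths. With interactions, we prove that a two-step version of the drive excludes many-body localization for every potential and every density-density interaction. All three results come from the group commutator of the two pulses, which the Fibonacci recursion preserves.

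*Introduction*: A periodic electric field can freeze a particle on a lattice [1]. Whether localization survives a quasiperiodic drive depends on the waveform. At strong disorder, Anderson localization survives weak, smooth, spatially decaying drives for most frequencies [2], and many-body localization (MBL) has been argued to survive two smooth tones [3]. For a discontinuous Fibonacci drive, simulations instead show logarithmically slow relaxation [4].

Tiwari, Bhakuni and Sharma [5] considered Fibonacci and Thue-Morse electric fields and found dynamical localization (DL) at special ratios $F/\omega$. Their simulations indicate that these drives destroy Anderson localization and cause slow relaxation in interacting chains. The Thue-Morse results were later extended to long-range hopping [6].

Exact results are scarce. In finite dimension, almost every pair of gates gives an ergodic Fibonacci drive [7], but this says nothing about a prescribed Hamiltonian or an infinite chain. Lee and Kim [8] recently derived a logarithmic law at special momenta of a clean kicked chain. To our knowledge, the loss of localization in the disordered chain has not been proved, and the clean chain has not been solved at general $F$.

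In this Letter we address both questions for the Fibonacci field and obtain non-perturbative bounds with interactions. Table I summarizes the results. Complete proofs are in the supplementary material.

| System | Ref. [5] | This work |
|---|---|---|
| $W=0,\ U=0$ | DL at integer $F/\omega$ | No other DL points; spreading law for every $F$ |
| $W\ne0,\ U=0$ | Slow relaxation (numerical) | Proof of unbounded transport |
| $W\ne0,\ U\ne0$ | Logarithmic relaxation (numerical) | Two-step drive: no MBL. Continuous drive: lower bound on the spread |

**Table I.** Results for the Fibonacci field. $W$ and $U$ are the disorder and interaction strengths.

*Model Hamiltonian and driving protocol*: With $S^z_j=n_j-\frac12$, the model of Ref. [5] is

$$H_{A/B}=H_{\rm hop}+H_{\rm d}\pm FP,\qquad H_{\rm hop}=-\frac\Delta4\sum_j(c_j^\dagger c_{j+1}+{\rm h.c.}),\tag{1}$$

where $P=\sum_j jS^z_j$ and $H_{\rm d}=\sum_jh_jS^z_j+U\sum_jS^z_jS^z_{j+1}$. The $h_j$ are independent and uniform in $[-W,W]$. We take $\Delta>0$ and $F\neq0$, and set

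$$U_{A/B}=e^{-iTH_{A/B}},\qquad \omega=2\pi/T,\qquad x=F/\omega.$$

Let $f_n$ be the Fibonacci numbers ($f_0=0$, $f_1=1$), and let $\varphi$ be the golden ratio. The pulses follow the words

$$w_{-2}=B,\qquad w_{-1}=A,\qquad w_{n+1}=w_nw_{n-1},$$

which converge to $ABAAB\ldots$. Exchanging $A$ and $B$ only reverses the sign of $F$. The word $w_n$ has $q_n=f_{n+3}$ letters, with $f_n$ more $A$'s than $B$'s. It ends at time $t_n=q_nT$, so $n\sim\log_\varphi(t_n/T)$. An overbar denotes an average over the times $sT<t$, $s=0,1,\ldots$

The commutator of $w_n$ and $w_{n+1}$ is independent of $n$, up to inversion. This is Nielsen's invariant (see Ref. [9]). It corresponds to the four-pulse cycle

$$U_*=U_BU_AU_B^{-1}U_A^{-1}.\tag{2}$$

To connect this cycle to transport, fix an observable $O$. The maps $g_{A/B}(Y)=U_{A/B}^\dagger(O+Y)U_{A/B}-O$ are isometries in the Hilbert-Schmidt norm. The first $s$ pulses send $0$ to $y_s=O(sT)-O$.

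**Lemma.** *Let $g_A,g_B$ be invertible affine isometries of a Hilbert space, and let $g_*=g_A^{-1}g_B^{-1}g_Ag_B$. Let $y_s$ be the image of $0$ under the product of the first $s$ letters. Let $m_n$ and $V_n$ be the mean and variance of $y_0,\dots,y_{q_n-1}$. Then*

$$\sum_{k=1}^{n-2}\|g_*m_k-m_k\|^2\le300\,V_n.\tag{3}$$

Thus the Fibonacci drive can localize only if the periodic cycle $U_*$ does. The Lemma is a quantitative relative of the Gottschalk-Hedlund theorem for isometries [10]. Its proof uses a recursion for time averages similar to that of Ref. [7].

*Dynamical localization*: Let $W=U=0$ and start a particle at the origin of the infinite chain. For a field $\mathcal F(t)$, its root-mean-square displacement is [1]

$$X(t)=\frac{\Delta}{\sqrt8}|\chi(t)|,\qquad \chi(t)=\int_0^t\exp\Big(i\int_0^{t'}\mathcal F\Big)dt'.\tag{4}$$

The return probability is $J_0(\sqrt2X)^2$. We write $R(t)=\max_{t'\le t}X(t')$, so that DL means bounded $R$. For integer $x$, each pulse is a whole number of Bloch oscillations and $R$ is bounded, as found in Ref. [5].

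Call an index $k\ge0$ *resonant* if ${\rm dist}(xf_k,\mathbb Z)<1/100$. Let $\ell_k$ be the number of consecutive resonant indices ending at $k$, with $\ell_k=0$ if $k$ is not resonant.

**Theorem 1.** *Let $x\notin\mathbb Z$ and $v_0=\sqrt8\,\Delta\sin^2(\pi x)/|F|$. Then $R(t_n)\ge(n-1)v_0/48$, so there is no DL. Moreover,*

$$R(t_n)\asymp\frac{\Delta}{|F|}\sum_{k=0}^n\varphi^{\ell_k},\tag{5}$$

*where $\asymp$ means upper and lower bounds with constants depending only on $x$. In particular:*

1. *If $x$ is rational, $R(t)\asymp\ln t$.*
2. *If $x\in\mathbb Z+\varphi\mathbb Z$, $R(t)\asymp t$. Otherwise $R(t)=o(t)$.*
3. *For almost every $x$, $R(t)=(\ln t)^{1+o(1)}$.*
4. *For $0<b<1$, the set of $x$ with $\limsup_{t\to\infty}\ln R/\ln t\ge b$ has Hausdorff dimension $1-b$.*

Logarithmic dynamics therefore needs neither disorder nor interactions. For example, $F=1.3\,\omega$ gives ballistic motion under Thue-Morse driving [6], but only logarithmic spreading under Fibonacci driving. At $x=1/2$, Eq. (4) reduces to the signed count evaluated in Ref. [8].

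*Delocalization in the disordered non-interacting system*: Let $U=0$, and let $\mathcal U(t)$ be the one-particle propagator on the infinite chain. Define

$$\mathcal N(t)=\sum_{i\ge0>j}\big(|\mathcal U_{ij}(t)|^2+|\mathcal U_{ji}(t)|^2\big).\tag{6}$$

This is the expected number of particles that have crossed the origin, summed over the two domain-wall initial states. Exponential dynamical localization would keep it bounded.

**Theorem 2.** *Fix any $F\ne0$, $T>0$ and $W>0$. For all $\Delta$ outside a countable set,*

$$\overline{\mathcal N}(t)\to\infty\quad\text{almost surely.}$$

*Hence the time- and disorder-averaged mean square displacement tends to infinity. The same holds for an Aubry-André potential with irrational wave number and random phase.*

No small parameter is required, and the DL points of the clean chain are included.

The mechanism is a hidden symmetry of the commutator cycle. Since $H_A$ and $H_B$ are real, complex conjugation $\mathcal C$ inverts both pulses. Therefore

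$$U_*=\Theta^2,\qquad\Theta=U_BU_A\,\mathcal C.\tag{7}$$

The antiunitary $\Theta$ pairs the eigenvectors of $U_*$, as in a random Majorana chain with one mode per site. If these pairs were localized, the parity of the number of pairs straddling a bond would alternate along the chain. An independent random potential cannot produce such an alternation.

This parity obstruction is known for statistical topological insulators, Majorana pairings and random matchings [11–13]. The new point is that an ordinary Anderson chain inherits it from the Fibonacci drive, through Eqs. (3) and (7).

*Slow dynamics in the disordered interacting system*: On an open chain of $L$ sites, let $C_{ij}(t)=4\langle S^z_i(t)S^z_j\rangle$ at infinite temperature. We use the autocorrelation $C(t)=C_{L/2,L/2}(t)$ and the spread

$$X^2(t)=\frac1L\sum_{i,j}(i-j)^2C_{ij}(t)=\frac4L\big\langle[P(t)-P]^2\big\rangle.\tag{8}$$

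As before, $R$ is the running maximum of $X$. Besides Eq. (1), we consider its two-step version

$$U_{A/B}=e^{-iT(H_{\rm d}\pm FP)}e^{-iTH_{\rm hop}}.\tag{9}$$

For this drive, disorder and interactions enter $U_*$ only through a diagonal change of basis. The commutator cycle is then exactly ballistic.

**Theorem 3.** *Let $n\ge3$.*

*(a) For the drive (9), let $H_{\rm d}$ be any real function of the occupation numbers, and suppose that $v=\Delta T|\sin2\pi x|/\sqrt2$ is nonzero. Then*

$$\liminf_{L\to\infty}\overline{X^2}(t_n)\ge\frac{(n-2)v^2}{300},\qquad
\limsup_{L\to\infty}\frac1n\sum_{k=1}^n|\overline C(t_k)|\le c_v\frac{\sqrt{\ln n}}{n^{1/6}},\tag{10}$$

*where $c_v$ depends only on $v$.*

*(b) For the continuous drive (1) with $x\notin\mathbb Z$ and any $|h_j|\le W$,*

$$\liminf_{L\to\infty}R(t_n)\ge\min\Big\{v_0\sqrt{\frac{n-2}{1200}},\ \ c\,\frac{\sin^2\pi x}{|x|}\,\frac{\omega}{W+|U|}-1-\Delta T\Big\},\tag{11}$$

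*where $c>0$ is an absolute constant.*

Part (a) excludes MBL. The mean square spread grows at least as $\ln t$, with a slope independent of disorder and interactions, and the autocorrelation has no plateau. The excluded values $2x\in\mathbb Z$ are those at which the drive (9) is periodic up to a phase. Part (b) shows that any localization length of the continuous model must diverge with the frequency, at fixed non-integer $x$.

*Conclusions*: The commutator cycle controls localization under a Fibonacci field. In the clean chain it vanishes only at integer $F/\omega$. In the Anderson chain it is delocalized by symmetry. In the two-step interacting chain it is free and ballistic.

Several questions remain open. Theorem 2 gives no growth rate, and we do not know whether its exceptional set is empty. For the continuous interacting model we have not proved unbounded transport, nor the entropy and heating laws reported in Ref. [5]. Our method does not apply to Thue-Morse driving, which does not preserve the commutator.

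---

# Supplementary material

## I. FIBONACCI DRIVING

### A. The commutator

We compose maps in word order, $g_{ww'}=g_wg_{w'}$, and write $g_n=g_{w_n}$. Propagators compose in the opposite order, so $g_*$ corresponds to $U_*$.

Let $\kappa_n=(w_nw_{n+1})^{-1}w_{n+1}w_n$. Substituting $w_{n+1}=w_nw_{n-1}$ gives $\kappa_n=\kappa_{n-1}^{-1}$, and $\kappa_{-2}=A^{-1}B^{-1}AB$. An isometry and its inverse displace a point equally, and displacement is subadditive under products. Hence, for every $z$ and $n$,

$$\|g_*z-z\|\le2\|g_nz-z\|+2\|g_{n+1}z-z\|.\tag{S1}$$

For $n\ge0$, both $w_{n-1}$ and $w_nw_{n-1}$ are prefixes of the drive, so

$$y_{q_n+s}=g_ny_s\qquad(0\le s\le q_{n-1}).\tag{S2}$$

### B. Proof of the Lemma

For $n\ge0$, put $p_n=q_n/q_{n+1}\in[\frac35,\frac23]$ and $\delta_n=\|m_n-g_nm_{n-1}\|$. By (S2),

$$m_{n+1}=p_nm_n+(1-p_n)g_nm_{n-1},$$

$$q_{n+1}V_{n+1}=q_nV_n+q_{n-1}V_{n-1}+q_{n+1}p_n(1-p_n)\delta_n^2.$$

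Iterating the second relation and using $p_k(1-p_k)\ge\frac29$ gives

$$q_nV_n\ge\frac29\sum_{k=0}^{n-1}f_{n-k}\,q_{k+1}\delta_k^2.$$

Since $q_n=f_{n-k}q_{k+1}+f_{n-k-1}q_k\le2f_{n-k}q_{k+1}$, we obtain $\sum_{k<n}\delta_k^2\le9V_n$.

The first relation gives $\|m_{k+1}-m_k\|\le\frac25\delta_k$. For $k\ge1$ it follows that

$$\|g_km_k-m_k\|\le\tfrac25\delta_{k-1}+\delta_k,\qquad\|g_{k+1}m_k-m_k\|\le\tfrac25\delta_k+\delta_{k+1}.$$

By (S1), $\|g_*m_k-m_k\|\le\frac45\delta_{k-1}+\frac{14}5\delta_k+2\delta_{k+1}$. The left side of (3) is therefore at most $(28/5)^2\cdot9V_n\le300V_n$. ∎

## II. CLEAN NON-INTERACTING LIMIT

### A. Rigid motions of the plane

Let $\lambda=e^{2\pi ix}\neq1$. By Eq. (4), $\chi(sT)=y_s$ for the maps

$$g_A(z)=\lambda z+\frac{\lambda-1}{iF},\qquad g_B(z)=\bar\lambda z+\frac{1-\bar\lambda}{iF}$$

of $\mathbb C$. Within one pulse, $\chi$ moves by at most $2/|F|$. The same concatenation as in (S2) gives $R(t_{n+1})\le2R(t_n)$, so estimates at Fibonacci times extend to all times.

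The linear part of $g_k$ is $\lambda_k=\lambda^{f_k}$. Both $e_k(z)=g_kz-z$ and $1-\lambda_k$ solve the recurrence $u_{k+1}=u_k+\lambda_ku_{k-1}$. The combination

$$D_{ij}=(1-\lambda_i)e_j(z)-(1-\lambda_j)e_i(z)$$

does not depend on $z$. The recurrence gives $D_{k,k+1}=-\lambda_kD_{k-1,k}$. Evaluating $D_{-1,0}$, we find

$$|D_{k,k+1}|=D:=8\sin^2(\pi x)/|F|\quad\text{for all }k.$$

The map $g_*$ is a translation of length $D$, and $v_0=\Delta D/\sqrt8$.

As a function of $j$, $D_{ij}$ solves the same recurrence, with $D_{ii}=0$. Thus $D_{ij}/D_{i,i+1}$ is a sum of $f_{j-i}$ terms, each a product of distinct $\lambda_k$ with $i<k<j$. Consequently

$$|D_{ij}|\le Df_{j-i},\qquad\text{and}\qquad |D_{ij}|\ge\tfrac12Df_{j-i}\ \text{ if }\sum_{i<k<j}|1-\lambda_k|\le\tfrac12.\tag{S3}$$

### B. Upper bound

The index $i=k-\ell_k$ is either non-resonant or equal to $-1$. In both cases

$$|1-\lambda_i|\ge\mu:=2\min\{|\sin\pi x|,\sin(\pi/100)\}.$$

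Let $z_k$ be the center of the rotation $g_{k-\ell_k}$. Let $z_{-1}$ be the center of $g_A$, so $|z_{-1}|=1/|F|$.

Evaluating $D_{ik}$ at $z_k$ gives $|e_k(z_k)|\le Df_{\ell_k}/\mu$. The center changes only at non-resonant $k$, where

$$|z_k-z_{k-1}|=\frac{|e_k(z_{k-1})|}{|1-\lambda_k|}\le\frac{Df_{\ell_{k-1}+1}}{\mu^2}.$$

By induction, every prefix of $w_n$ has the form $w_{k_1}\cdots w_{k_r}$ with $n\ge k_1>\dots>k_r\ge-1$. Apply these maps to $0$ one at a time, using $|g_ky-z_k|\le|y-z_k|+|e_k(z_k)|$. For $s\le q_n$ this gives

$$|y_s|\le2|z_{-1}|+\sum_{k=0}^n\big(2|z_k-z_{k-1}|+|e_k(z_k)|\big).$$

This proves the upper bound in (5).

### C. Lower bound

Let $\Gamma_n=\{y_0,\dots,y_{q_n}\}$, with support function $\phi_n(u)=\max_{z\in\Gamma_n}{\rm Re}(ze^{-iu})$. Define

$$\mathcal P_n=\frac1\pi\int_0^{2\pi}\phi_n\,du,\qquad o_n=\frac1\pi\int_0^{2\pi}\phi_ne^{iu}\,du.$$

These are the perimeter (divided by $\pi$) and the Steiner point of the convex hull. Under a rigid motion, $\mathcal P_n$ is unchanged and $o_n$ moves with the set. Also $0\le\mathcal P_n\le2\max_{s\le q_n}|y_s|$.

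Enlarging a set increases its support function. It therefore moves the Steiner point by at most the increase of $\mathcal P$. For $-1\le a<j$, (S2) shows that $\Gamma_{j+1}$ contains both $\Gamma_a$ and $g_j\Gamma_a$. Hence $|e_j(o_a)|\le2(\mathcal P_{j+1}-\mathcal P_a)$. Evaluating $D_{ij}$ at $o_{i-1}$, we get

$$|D_{ij}|\le8(\mathcal P_{j+1}-\mathcal P_{i-1})\qquad(0\le i<j).\tag{S4}$$

Take $j=i+1$ and sum over $0\le i\le n-2$. This gives $(n-1)D\le24\mathcal P_n$, and so $R(t_n)\ge(n-1)v_0/48$.

Next let $[a,b]$ be a maximal run of resonant indices within $[0,n]$. Let $\theta_k$ be the signed distance from $xf_k$ to the nearest integer. Inside the run, $\theta_{k+1}-\theta_k-\theta_{k-1}$ is an integer of modulus below $3/100$, so it vanishes. For $b>a$ this gives

$$\theta_k=\frac{f_{k-a}\theta_b+(-1)^{k-a}f_{b-k}\theta_a}{f_{b-a}},\qquad\sum_{k=a}^b|\theta_k|\le\frac{2f_{b-a+2}}{100f_{b-a}}\le\frac6{100}.$$

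Since $12\pi/100<\frac12$, the second bound in (S3) applies with $i=a$ and $j=b+1$. It also applies trivially if $b=a$. Together with (S4),

$$D\sum_{k=a}^b\varphi^{\ell_k}\le\varphi^4Df_{b-a+1}\le16\varphi^4(\mathcal P_{b+2}-\mathcal P_{a-1}).$$

Each increment of $\mathcal P$ is counted by at most two runs. Each non-resonant index contributes $1$ to the sum in (5), and these contributions are covered by the bound linear in $n$. Summing and using $R(t_{n+2})\le4R(t_n)$ completes the proof of (5).

### D. Dependence on the field

Write $d(y)={\rm dist}(y,\mathbb Z)$, and let $\lesssim$ hide absolute constants. Suppose $\ell_k\ge2$. On the run ending at $k$, write $\theta_j=xf_j-r_j$ with integers $r_j$. The $r_j$ obey the Fibonacci recurrence, which we use to extend $r_j$ and $\theta_j$ to all $j$. Then

$$\theta_j=\alpha\varphi^j+\alpha'(-\varphi)^{-j}.$$

The two ends of the run give $|\alpha|\lesssim\varphi^{-k}$ and $|\alpha'|\lesssim\varphi^{k-\ell_k}$. Moreover $r_0=-\alpha-\alpha'$ and $\sqrt5\,\alpha=x-r_1-r_0/\varphi$. So the integer $r=r_0$ satisfies

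$$d(x-r\varphi)\lesssim\varphi^{-k},\qquad|r|\lesssim\varphi^{k-\ell_k}.\tag{S5}$$

Conversely, since $|\varphi f_j-f_{j+1}|=\varphi^{-j}$, every integer $r$ satisfies

$$d(xf_j)\le f_j\,d(x-r\varphi)+|r|\varphi^{-j}.\tag{S6}$$

*Item 1.* Let $x\notin\mathbb Z$ have denominator $q$. Since $\varphi$ is badly approximable, $d(x-r\varphi)\gtrsim q^{-2}(1+|r|)^{-1}$. By (S5), $\ell_k$ is bounded, and (5) gives $R(t_n)\asymp n$.

*Item 2.* If $x\in\mathbb Z+\varphi\mathbb Z$, then (S6) makes all large indices resonant, so $R(t_n)\asymp\varphi^n$. Conversely, an infinite run forces $\alpha=0$, and hence $x\in\mathbb Z+\varphi\mathbb Z$. For every other $x$ we thus have $k-\ell_k\to\infty$, and the sum in (5) is $o(\varphi^n)$.

*Item 3.* By (S5), the set of $x\in[0,1]$ with $\ell_k\ge\ell$ has measure $\lesssim\varphi^{-\ell}$. For $0<\epsilon<1$, the integral of $\varphi^{(1-\epsilon)\ell_k}$ is therefore bounded uniformly in $k$. Hence $\sum_{k\ge1}k^{-1-\epsilon}\varphi^{(1-\epsilon)\ell_k}$ is finite for almost every $x$. For such $x$,

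$$\sum_{k\le n}\varphi^{\ell_k}\le\Big(\sum_{k\le n}\varphi^{(1-\epsilon)\ell_k}\Big)^{1/(1-\epsilon)}=O\big(n^{(1+\epsilon)/(1-\epsilon)}\big).$$

*Item 4.* By (5), the exponent equals $\limsup\ell_k/k$. Let $E_\nu$ be the set of $x$ with $d(x-r\varphi)<|r|^{-\nu}$ for infinitely many integers $r$. For $\nu>1$, this set has Hausdorff dimension $1/\nu$ [14].

By (S6), the exponent is at least $1-1/\nu$ on $E_\nu\setminus\mathbb Z$. By (S5), an exponent of at least $b$ places $x$ either in $\mathbb Z+\varphi\mathbb Z$ or in every $E_\nu$ with $\nu<1/(1-b)$. These two inclusions give the dimension $1-b$. ∎

## III. DISORDERED NON-INTERACTING LIMIT

### A. Assumptions and covariance

Let $K|j\rangle=|j-1\rangle$ and $(\sigma h)_j=h_{j+1}$. We assume only that the potential is bounded and stationary, that $\sigma^2$ is ergodic, and that $\mathbb E\ln\gamma(h_1-h_0)>-\infty$, where

$$\gamma(u)=2|F|\left|\frac{\sin[T(u+F)/2]\,\sin[T(u-F)/2]}{u^2-F^2}\right|.$$

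On bounded intervals, $\gamma$ has finitely many zeros, each of finite order. Both potentials in Theorem 2 therefore satisfy these assumptions.

Translation gives

$$KU_{A/B}(h)K^\dagger=e^{\mp iFT}U_{A/B}(\sigma h).\tag{S7}$$

The phases cancel in $U_AU_B$, $U_BU_A$ and $\Theta$.

### B. The commutator cycle has no fixed vectors

**Proposition.** *For all real $\Delta$ outside a countable set, $\ker(U_*-1)=\{0\}$ almost surely.*

*Proof.* It suffices to show that $Z(\Delta)=\Delta^{-1}(U_AU_B-U_BU_A)$ is injective. The Dyson series in the hopping shows that $Z$ is entire in $\Delta$. Fix $\rho>0$. On $|\Delta|\le2\rho$, its norm is at most a nonrandom constant $M$, and its entries decay exponentially away from the diagonal, uniformly in $h$.

Put $E^\pm_j=h_j\pm Fj$ and $a_j^\pm=e^{-iTE^\pm_j}$. First-order perturbation theory shows that $Z(0)_{jk}$ vanishes unless $|j-k|=1$. In that case

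$$Z(0)_{jk}=-\tfrac14(a^+_j-a^+_k)(a^-_j-a^-_k)\Big[\frac1{E^-_j-E^-_k}-\frac1{E^+_j-E^+_k}\Big],$$

which has modulus $\gamma(h_j-h_k)$.

Let $\Lambda$ project onto an interval of even length $L$, and let $Z_L$ be the restriction of $\Lambda Z\Lambda$ to that interval. The determinant of $Z_L(0)$ is a product over alternate bonds. Thus

$$\mathbb E\ln|\det Z_L(0)|=L\,\mathbb E\ln\gamma.\tag{S8}$$

Let $G(\Delta)$ project onto $\ker Z(\Delta)$, and set $\nu(\Delta)=\mathbb E\langle0|G|0\rangle$. By (S7), $\mathbb E\,{\rm tr}\,\Lambda G=L\nu$, and $\nu=0$ implies $G=0$ almost surely.

Choose distinct nonzero points $\Delta_1,\dots,\Delta_r\in[-\rho,\rho]$. Let $\pi_i$ be polynomials with $\pi_i(\Delta_j)=\delta_{ij}$ and $\pi_i(0)=0$. Choose $\epsilon>0$ such that $\epsilon\sum_i|\pi_i|\le1$ on $|\Delta|\le2\rho$. Let $\Lambda_i\le\Lambda$ be the spectral projection of $|Z_L(\Delta_i)|$ onto $[0,\epsilon]$.

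At $\Delta=\Delta_i$ we have $\Lambda Z\Lambda G=-\Lambda Z(1-\Lambda)G$. Therefore

$${\rm tr}\,\Lambda G=\|\Lambda_iG\|_{\rm HS}^2+\|(\Lambda-\Lambda_i)G\|^2_{\rm HS}\le{\rm rank}\,\Lambda_i+\epsilon^{-2}\|\Lambda Z(1-\Lambda)\|_{\rm HS}^2.$$

The last term is bounded in $L$. Hence $\mathbb E\,{\rm rank}\,\Lambda_i\ge L\nu(\Delta_i)-O(1)$.

Now define

$$\tilde Z_L(\Delta)=Z_L(\Delta)-\sum_i\pi_i(\Delta)Z_L(\Delta_i)\Lambda_i.$$

This matrix equals $Z_L(0)$ at $\Delta=0$, and its norm is at most $M+1$ on $|\Delta|\le2\rho$. Its determinant vanishes at $\Delta_i$ to order at least ${\rm rank}\,\Lambda_i$. Jensen's formula gives

$$\ln2\sum_i{\rm rank}\,\Lambda_i\le L\ln(M+1)-\ln|\det Z_L(0)|.$$

Take expectations, use (S8), and let $L\to\infty$. We obtain

$$\sum_i\nu(\Delta_i)\le\frac{\ln(M+1)-\mathbb E\ln\gamma}{\ln2}.$$

The right side does not depend on the chosen points. So $\nu>0$ at only countably many points of $[-\rho,\rho]$, and $\rho$ was arbitrary. ∎

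### C. Proof of Theorem 2

Fix $\Delta$ outside the exceptional set of the Proposition.

*Step 1: a zero-one law.* Let $\Pi$ project onto the sites $j\ge0$. Since $[H_{A/B},\Pi]$ has rank two, the maps $g_{A/B}$ with $O=\Pi$ act on the real Hilbert space of self-adjoint Hilbert-Schmidt operators. Moreover

$$\|y_s\|^2=\|[\Pi,\mathcal U(sT)]\|^2_{\rm HS}=\mathcal N(sT).$$

By (S7), shifting $h$ amounts to changing $\Pi$ by a rank-one projection. This changes $\sqrt{\mathcal N}$ by at most $2$. The event $\liminf\overline{\mathcal N}<\infty$ is thus shift invariant and has probability $0$ or $1$. Suppose that its probability is $1$.

*Step 2: an invariant projection.* Since $q_{n+1}\le2q_n$, the average $\overline{\mathcal N}(t_n)$ is bounded along a subsequence. So are $V_n$ and $\|m_n\|$. By the Lemma, $\|g_*m_k-m_k\|\to0$. A weak limit point $Y_0$ of that subsequence of $m_n$ therefore satisfies $g_*Y_0=Y_0$.

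The affine isometry $g_\Theta(Y)=\Theta^{-1}(\Pi+Y)\Theta-\Pi$ has square $g_*$, by Eq. (7). It thus fixes $\frac12(Y_0+g_\Theta Y_0)$. By the mean ergodic theorem, the Cesàro means of $g_\Theta^m(0)$ converge to a fixed point $Y(h)$. This fixed point is measurable in $h$.

Let $Q(h)$ be the spectral projection of $\Pi+Y(h)$ onto $(\frac12,\infty)$. It commutes with $\Theta(h)$. Since $Y$ is compact, the spectrum of $\Pi+Y$ accumulates only at $0$ and $1$. So $Q$ is a continuous function of $\Pi+Y$, for a function fixing $0$ and $1$. It follows that $Q-\Pi$ is compact.

*Step 3: parity.* For projections with compact difference, define

$${\rm ind}(Q,Q')=\dim\ker(Q-Q'-1)-\dim\ker(Q-Q'+1).$$

This index is additive: ${\rm ind}(Q,Q'')={\rm ind}(Q,Q')+{\rm ind}(Q',Q'')$ [15].

We claim that it is even when both projections commute with $\Theta$. The two kernels are then finite dimensional and $\Theta$-invariant. On such a subspace, $\Theta$ is a unitary matrix $\mathsf M$ times complex conjugation. Thus $U_*=\mathsf M\bar{\mathsf M}$ has determinant $1$ there.

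The non-real eigenvalues of $U_*$ on this subspace come in conjugate pairs, exchanged by $\Theta$. The determinant then forces $-1$ to have even multiplicity. By the Proposition, $1$ is not an eigenvalue. The dimension is therefore even, which proves the claim.

*Step 4: contradiction.* Put $I(h)={\rm ind}(Q(h),\Pi)$ and $Q'=KQ(h)K^\dagger$. Since $K\Pi K^\dagger=\Pi+|{-1}\rangle\langle-1|$, we have ${\rm ind}(Q',\Pi)=I(h)+1$. Both $Q'$ and $Q(\sigma h)$ commute with $\Theta(\sigma h)$. By Step 3,

$$(-1)^{I(\sigma h)}=-(-1)^{I(h)}.$$

The measurable function $(-1)^I$ is thus invariant under $\sigma^2$ but not constant. This contradicts ergodicity. Hence $\overline{\mathcal N}\to\infty$ almost surely.

Finally, (S7) gives $\mathbb E\mathcal N=\sum_j|j|\,\mathbb E|\mathcal U_{j0}|^2$. Fatou's lemma and the Cauchy-Schwarz inequality then give the divergence of the averaged mean square displacement. ∎

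## IV. INTERACTING LIMIT

We use the norm $\|Y\|_L^2=(4/L)\,2^{-L}{\rm tr}\,Y^\dagger Y$. Number conservation makes every row and column sum of $C_{ij}$ equal to $1$, which gives the second equality in Eq. (8). With $O=P$ we thus have $X(sT)=\|y_s\|_L$.

For either drive, unitary invariance gives

$$\|g_{A/B}(0)\|_L\le T\|[H_{\rm hop},P]\|_L\le\Delta T.$$

So $X(sT)\le s\Delta T$, uniformly in $L$ and $H_{\rm d}$.

### A. Two-step drive

Write $\mathsf d=e^{-iTH_{\rm d}}$, $\mathsf p=e^{-iTFP}$ and $\mathsf u=e^{-iTH_{\rm hop}}$. Then $U_A=\mathsf{dpu}$ and $U_B=\mathsf{dp}^{-1}\mathsf u$. Since $U_AU_B^{-1}=\mathsf p^2$,

$$U_*=\mathsf d\,(\mathsf p^{-1}\mathsf{up})(\mathsf{pu}^{-1}\mathsf p^{-1})\,\mathsf d^{-1}.$$

The factor $\mathsf d$ commutes with every $S^z_j$, so it drops out of all density correlations under powers of $U_*$. The two bracketed factors are free hoppings with opposite Peierls phases. In the bulk they commute, and their product is free hopping with time-integrated amplitude $\frac12\Delta T|\sin2\pi x|$.

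At fixed $m$, the boundaries are negligible as $L\to\infty$. After $m$ cycles we therefore have

$$\|g_*^m(0)\|_L\to mv,\qquad C\to J_0(\sqrt2\,vm)^2.\tag{S9}$$

Any isometry satisfies $\|g_*^m(0)\|\le2\|Y\|+m\|g_*Y-Y\|$. Take $Y=m_k$, whose norm is bounded in $L$. Let $L\to\infty$ and then $m\to\infty$. This gives $\liminf_L\|g_*m_k-m_k\|_L\ge v$. Since $V_n\le\overline{X^2}(t_n)$, the Lemma yields the first bound in (10).

For the second bound, take $O=2S^z_{L/2}$ with the normalized Hilbert-Schmidt norm. Then $\|O\|=1$ and $V_n\le1$. Put $O_k=O+m_k$ and $\epsilon_k=\|U_*^\dagger O_kU_*-O_k\|$. We have $\|O_k\|\le1$ and $\overline C(t_k)=\langle O,O_k\rangle$. The Lemma gives $\sum_k\epsilon_k^2\le300$.

Replacing $O_k$ by its average over $M$ cycles changes it by at most $M\epsilon_k$. Hence

$$|\overline C(t_k)|\le\Big\|\frac1M\sum_{m=0}^{M-1}U_*^mOU_*^{-m}\Big\|+M\epsilon_k.$$

Use (S9) and $J_0(z)^2\le2/(\pi z)$, and average over $k$:

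$$\limsup_{L\to\infty}\frac1n\sum_{k=1}^n|\overline C(t_k)|\le\sqrt{\frac{1+2(1+\ln M)/v}{M}}+M\sqrt{\frac{300}n}.$$

Choosing $M=\lceil n^{1/3}\rceil$ proves Theorem 3(a). ∎

### B. Continuous drive

Put $\eta=(W+|U|)T$. Here $O(\cdot)$ has absolute constants, and $o(1)$ refers to $L\to\infty$.

The cycle $U_*$ is the evolution under $-H_A,-H_B,H_A,H_B$ in turn. Pass to the interaction picture of the diagonal terms. Their evolution commutes with $P$ and returns to the identity at time $4T$. Thus $U_*=\tilde U(4T)$, where $\tilde U(t)$ is generated by a dressed hopping $\tilde H=\tilde H_0+\tilde H_1$.

The part $\tilde H_0$ is the dressed hopping at $H_{\rm d}=0$. The remainder $\tilde H_1$ is a sum of traceless terms, each acting on at most four adjacent sites and having norm $O(\Delta\eta)$. Traceless terms with disjoint supports are orthogonal. A sum with one such bounded-range term of size $a$ per bond therefore has $\|\cdot\|_L$-norm $O(a)$.

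The operator

$$\mathcal J=\int_0^{4T}i[\tilde H_0(t),P]\,dt$$

is a uniform hopping with amplitude $\Delta D/4$, where $D$ is the translation length of Sec. II A. So $\|\mathcal J\|_L\to v_0$. Let $\hat{\mathcal J}=\mathcal J/\|\mathcal J\|_L$.

Uniform hoppings commute up to boundary terms. Hence $\|[\tilde H,\hat{\mathcal J}]\|_L\le O(\Delta\eta)+o(1)$, and integration gives

$$\|\tilde U(t)\hat{\mathcal J}\tilde U(t)^\dagger-\hat{\mathcal J}\|_L\le O(\Delta T\eta)+o(1)\qquad(0\le t\le4T).\tag{S10}$$

Now write

$$g_*Y-Y=\int_0^{4T}\tilde U^\dagger\, i[\tilde H,P]\,\tilde U\,dt+(U_*^\dagger YU_*-Y),$$

and take the inner product with $\hat{\mathcal J}$. We use (S10), together with $\|[\tilde H,P]\|_L=O(\Delta)$ and $\|[\tilde H_1,P]\|_L=O(\Delta\eta)$. For $Y$ with norm bounded in $L$, this gives

$$\|g_*Y-Y\|_L\ge v_0-c'\Delta T\eta\,(1+\Delta T+\|Y\|_L)-o(1),$$

where $c'$ is an absolute constant.

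Take $Y=m_k$ with $k\le n-2$. Since $\|m_k\|_L\le R(t_n)$ and $V_n\le R(t_n)^2$, the Lemma yields

$$R(t_n)\sqrt{\frac{300}{n-2}}+c'\Delta T\eta\,\big[1+\Delta T+R(t_n)\big]\ge v_0-o(1).$$

One of the two terms on the left is at least $v_0/2-o(1)$. Since

$$\frac{v_0}{\Delta T\eta}=\frac{\sqrt8}{4\pi^2}\,\frac{\sin^2\pi x}{|x|}\,\frac{\omega}{W+|U|},$$

this proves Eq. (11). ∎
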